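\documentclass[11pt,oneside]{amsart}
\usepackage[top=25mm, bottom=25mm, left=20mm, right=20mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Ergodic averages along fractional powers of primes without major arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahnson, Daskalakis, Dohadwala and Shah that ergodic averages along $\lfloor h(p)\rfloor$, with $p$ prime and $h$ a $c$-regularly varying function, converge almost everywhere on $L^r$, $r\in(1,\infty)$. No asymptotic formula for the multiplier is needed. A minor arc bound lets us insert a Birkhoff average, and the Brun--Titchmarsh inequality then reduces the problem to Birkhoff's theorem. The argument uses neither the zeta function nor the prime number theorem, identifies the limit, and enlarges the range $c\in(1,4/3)$ to $c\in(1,3/2)$. With the classical prime number theorem we also recover the uniform oscillation and vector-valued maximal estimates in the larger range.
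\end{abstract}
\maketitle

\section{Introduction}

\subsection{The pointwise ergodic theorem along $\lfloor h(p)\rfloor$}
The purpose of this note is to give an elementary proof of the main theorem of \cite{BDDS}. That theorem concerns the orbit $\lfloor p^c\rfloor$ and perturbations of it such as $\lfloor p^c\log^a p\rfloor$, which are described by the following class of functions.

\begin{definition}[$c$-regularly varying functions]
For $c\in(1,2)$, a $\mathcal C^3$ function $h\colon[x_0,\infty)\to[1,\infty)$, where $x_0\ge1$, belongs to $\mathcal R_c$ if $h',h''>0$ and
\[
h(x)=Cx^c\exp\Big(\int_{x_0}^x\frac{\vartheta(t)}{t}\,dt\Big)
\]
for some $C>0$ and some real $\mathcal C^2$ function $\vartheta$ such that $\vartheta(x)$, $x\vartheta'(x)$ and $x^2\vartheta''(x)$ tend to $0$ at infinity. Below $x_0$ the values of $h$ are arbitrary.
\end{definition}

Throughout, $T$ is an invertible measure-preserving transformation of a $\sigma$-finite measure space $(X,\mathcal B,\mu)$. We write $Tf=f\circ T$ and
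\[
A_N=\frac1{\pi(N)}\sum_{p\le N}T^{\lfloor h(p)\rfloor},\qquad S_N=\frac1N\sum_{j=0}^{N-1}T^j,
\]
with the convention $A_1=A_2$. By Birkhoff's theorem, for $f\in L^r$, $r\in(1,\infty)$, the averages $S_Nf$ converge almost everywhere to a $T$-invariant function $\bar f$.

\begin{theorem}[Pointwise convergence]\label{MT}
Let $c\in(1,3/2)$, $h\in\mathcal R_c$, $r\in(1,\infty)$ and $f\in L^r$. Then $A_Nf\to\bar f$ almost everywhere as $N\to\infty$.
\end{theorem}

For $c\in(1,4/3)$ the existence of the limit is \cite[Theorem~1.4]{BDDS}. It is deduced there from a quantitative statement, \cite[Theorem~1.6]{BDDS}. Our proof does not pass through that statement, but we recover it as well. For a sequence of functions $(a_n)_{n\in\mathbb N}$ put
\[
\mathbf O_r(a_n)=\sup_{J\in\mathbb N}\ \sup_{I_0<\dots<I_J}\Big\|\Big(\sum_{j=0}^{J-1}\sup_{I_j\le n<I_{j+1}}|a_n-a_{I_j}|^2\Big)^{1/2}\Big\|_r .
\]

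\begin{theorem}[Oscillation and vector-valued maximal estimates]\label{OM}
Let $c\in(1,3/2)$, $h\in\mathcal R_c$ and $r\in(1,\infty)$. Then for all $f,f_j\in L^r$,
\[
\mathbf O_r(A_Nf)\lesssim_{r,h}\|f\|_r,\qquad
\Big\|\Big(\sum_{j\in\mathbb Z}\big(\sup_NA_N|f_j|\big)^2\Big)^{1/2}\Big\|_r\lesssim_{r,h}\Big\|\Big(\sum_{j\in\mathbb Z}|f_j|^2\Big)^{1/2}\Big\|_r .
\]
\end{theorem}

The multiparameter theorem of \cite{BDDS} is derived there from these two estimates by general arguments, so it too holds for exponents in $(1,3/2)$. We do not consider the Waring-type problem of that paper.

Both theorems rest on one upper bound for the multiplier
\[
m_N(\xi)=\frac1{\pi(N)}\sum_{p\le N}e(\xi\lfloor h(p)\rfloor).
\]

\begin{proposition}\label{Minor}
Let $c\in(1,3/2)$, $h\in\mathcal R_c$ and $\delta=\frac16\min\{c-1,\frac32-c\}$. If $N\ge2$, $1\le Q\le N^\delta$ and $Q/h(N)\le|\xi|\le1/2$, then
\[
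|m_N(\xi)|\lesssim_h Q^{-1/12}\log^4N.
\]
\end{proposition}

\subsection{Earlier work}
The proof in \cite{BDDS} approximates the logarithmically weighted multiplier by a smooth model on the whole circle. Its minor arc bound uses Vaughan's identity and van der Corput's method, as in \cite{Mir}. Its major arc analysis follows Tolev \cite{Tol} and requires the explicit formula, zero-density and zero-free region estimates for $\zeta$, and a study of one oscillatory integral for each zero. Convergence then comes from an oscillation inequality.

Fragkos \cite{Fra} has recently proved convergence and variational estimates for the pure powers $h(x)=x^c$ and every noninteger $c>1$. That proof also approximates the multiplier at all frequencies. Its inputs are the deep theorem of Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT} on polynomial phases over primes in short intervals, the fundamental lemma of sieve theory, and variational estimates along $\lfloor n^c\rfloor$. We treat the whole class $\mathcal R_c$, where only three derivatives are available, but we do not reach $c\ge3/2$.

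\subsection{Strategy of the proofs}
The new point is that Theorem~\ref{MT} requires no information about $m_N$ near the origin. Since $h(N)$ is much larger than $N$, the multiplier of $S_N$ is close to $1$ wherever Proposition~\ref{Minor} does not apply. Hence $A_N$ is close to $A_NS_N$. The function $S_Nf$ hardly changes under short shifts, so each prime can be smeared over an interval of length $\sqrt N$. We apply the smeared average to the \emph{nonnegative} function $|S_Nf-\bar f|$, and for this an upper bound for the number of primes in such an interval is enough. The outcome is the pointwise inequality
\begin{equation}\label{key}
|A_Nf-\bar f|\le C\,S^*(S_Nf-\bar f)+E_N,\qquad \|E_N\|_r\lesssim N^{-\chi}\|f\|_r,
\end{equation}
where $S^*g=\sup_nS_n|g|$ and $\chi>0$. The constant $C$ lost in the sieve does no harm, because it multiplies a quantity that tends to zero.

Bounding a smoothed copy of the primes by a sieve is familiar from Green's proof of Roth's theorem in the primes \cite{Green}. For Proposition~\ref{Minor} we use Vaughan's identity \cite{Vau} and the second derivative test, as \cite{BDDS} does. We cut the shorter variable of the bilinear sum into blocks before applying the Cauchy--Schwarz inequality, a classical device (compare \cite{HB}). The length of the blocks depends on the frequency, and this lets one computation reach down to $|\xi|=Q/h(N)$.

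Section~\ref{PET} proves Theorem~\ref{MT} from Proposition~\ref{Minor}, and Section~\ref{Exp} proves the proposition. Section~\ref{Osc}, which is not needed for Theorem~\ref{MT}, proves Theorem~\ref{OM}.

\subsection{Notation}
The letter $p$ denotes a prime, $p_n$ is the $n$th prime, and $\pi(N)$ counts the primes up to $N$. The von Mangoldt and M\"obius functions are $\Lambda$ and $\boldsymbol\mu$. We put $e(t)=e^{2\pi it}$ and $\{t\}=t-\lfloor t\rfloor$. Implicit constants may depend on $h$ and $r$. The multiplier of a finite sum $\sum_ma_mT^m$ is $\sum_ma_me(m\xi)$; by the spectral theorem, its supremum norm bounds the norm of the operator on $L^2$.

Let $u(x)=xh'(x)=(c+\vartheta(x))h(x)$. Differentiating this identity twice gives, as $x\to\infty$,
\[
xh'\sim ch,\qquad x^2h''\sim c(c-1)h,\qquad xu'\sim c^2h,\qquad x^2u''\sim c^2(c-1)h .
\]
In particular $h(x)=x^{c+o(1)}$. Moreover, there is $x_1\ge 2$ beyond which $h(x)/x$ increases, $h(x)/x^2$ decreases, and
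\begin{equation}\label{der}
0<h'(x),\,u'(x)\lesssim\frac{h(N)}N,\qquad h''(x),\,u''(x)\gtrsim\frac{h(N)}{N^2}\qquad(x_1<x\le N).
\end{equation}
We redefine $h(x)=xh(x_1)/x_1$ on $[0,x_1]$. For $N\ge x_1$ this changes $A_N$ by $1/\pi(N)$ times a fixed finite linear combination of powers of $T$, which affects none of the statements above. From now on $h$ is convex and increasing on $[0,\infty)$, with $h(0)=0$.

\section{Pointwise convergence}\label{PET}

Besides Birkhoff's theorem and Proposition~\ref{Minor}, we use the maximal ergodic inequality $\|S^*g\|_r\lesssim\|g\|_r$ and two elementary facts about primes \cite[Chapters~2 and~3]{MV}. The first is Chebyshev's bound $\pi(N)\gtrsim N/\log N$. The second is the Brun--Titchmarsh inequality: any interval of length $y\ge2$ contains $O(y/\log y)$ primes.

We also need a consequence of convexity. Let $\psi$ be convex and strictly increasing on $[0,\infty)$ with $\psi(0)=0$, and let $y>0$. For $m\ge0$ let $w_m=w_m(y)$ be the length of $\{t\in[0,y]:\lfloor\psi(t)\rfloor=m\}$. These lengths are the increments of the concave function $\min\{\psi^{-1},y\}$, so they are nonincreasing in $m$. Summation by parts gives
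\begin{equation}\label{convex}
\frac1y\int_0^yT^{\lfloor\psi(t)\rfloor}dt=\sum_{\ell\ge1}\lambda_\ell(y)S_\ell,\qquad
\lambda_\ell(y)=\frac{\ell(w_{\ell-1}-w_\ell)}y\ge0,\qquad\sum_{\ell\ge1}\lambda_\ell(y)=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MT}]
Let $N\ge4$ and $g_N=|S_Nf-\bar f|$. Since $A_N\bar f=\bar f$,
\[
|A_Nf-\bar f|\le|A_Nf-A_NS_Nf|+A_Ng_N .
\]

\noindent\textbf{Step 1: Inserting a Birkhoff average.}
The multiplier of $A_N-A_NS_N$ is
\[
m_N(\xi)\Big(1-\frac1N\sum_{j=0}^{N-1}e(j\xi)\Big),\qquad|\xi|\le1/2,
\]
and both factors are bounded. If $|\xi|\ge N^\delta/h(N)$, the first factor is $O(N^{-\delta/13})$ by Proposition~\ref{Minor}. Otherwise the second factor is $O(N|\xi|)=O(N^{1+\delta}/h(N))=O(N^{-\delta})$. The operator therefore has norm $O(N^{-\delta/13})$ on $L^2$. Its norm on $L^1$ and $L^\infty$ is at most $2$, so interpolation gives $\chi=\chi(c,r)\in(0,\delta)$ with
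\[
\|A_Nf-A_NS_Nf\|_r\lesssim N^{-\chi}\|f\|_r.
\]

\noindent\textbf{Step 2: Smearing the primes.}
As $\bar f$ is invariant, for all integers $a,b$ we have
\[
\|T^ag_N-T^bg_N\|_r\le\|(T^a-T^b)S_Nf\|_r\le\frac{2|a-b|}N\|f\|_r .
\]
If $p\le N$ and $p\le t\le p+\sqrt N$, then
\[
0\le\lfloor h(t)\rfloor-\lfloor h(p)\rfloor\lesssim1+N^{-1/2}h(2N)\lesssim N^{1-\delta}.
\]
Hence, up to an error of $L^r$ norm $O(N^{-\delta}\|f\|_r)$, the function $A_Ng_N$ equals
\[
\frac1{\pi(N)\sqrt N}\sum_{p\le N}\int_p^{p+\sqrt N}T^{\lfloor h(t)\rfloor}g_N\,dt .
\]
By the Brun--Titchmarsh inequality, each $t$ lies in $O(\sqrt N/\log N)$ of the intervals of integration. Since $g_N\ge0$, Chebyshev's bound and \eqref{convex} show that the last expression is pointwise
\[
\lesssim\frac1{2N}\int_0^{2N}T^{\lfloor h(t)\rfloor}g_N\,dt\le S^*g_N .
\]
Together with Step 1, this proves \eqref{key}.

\smallskip
\noindent\textbf{Step 3: Passing to the limit.}
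The functions $\widetilde g_N=\sup_{n\ge N}g_n$ are bounded by $2S^*f\in L^r$ and decrease to $0$ almost everywhere. So $\|S^*\widetilde g_N\|_r\lesssim\|\widetilde g_N\|_r\to0$. The sequence $S^*\widetilde g_N$ is monotone, and therefore $S^*g_N\le S^*\widetilde g_N\to0$ almost everywhere.

Fix an integer $s>1/\chi$ and let $N_k=p_{k^s}\ge k^s$. Then $\sum_k\|E_{N_k}\|_r<\infty$, and \eqref{key} gives $A_{N_k}f\to\bar f$ almost everywhere. By linearity we may assume $f\ge0$. In that case
\[
\frac{k^s}{(k+1)^s}A_{N_k}f\le A_Nf\le\frac{(k+1)^s}{k^s}A_{N_{k+1}}f\qquad(N_k\le N\le N_{k+1}),
\]
so the whole sequence converges to $\bar f$.
\end{proof}

\section{Exponential sum estimates}\label{Exp}

The only estimate for exponential sums that we quote is van der Corput's second derivative test \cite[Chapter~1, Theorem~2.7]{KN}: if $a<b$ are integers and $\phi\in\mathcal C^2[a,b]$ is real with $|\phi''|\ge\rho>0$, then
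\[
\Big|\sum_{l=a}^be(\phi(l))\Big|\le\big(|\phi'(b)-\phi'(a)|+2\big)\big(4\rho^{-1/2}+3\big).
\]
We use it in the following form. Let $L\ge1$ and $G>0$. If $|\phi'|\lesssim G/L$ and $|\phi''|\gtrsim G/L^2$ on an interval $U\subseteq(0,L]$, then
\begin{equation}\label{vdC}
\Big|\sum_{l\in U}e(\phi(l))\Big|\lesssim G^{1/2}+LG^{-1/2}.
\end{equation}
This follows from the test when $G\le L^2$ and is trivial otherwise. The right-hand side is at least $1$, so it is enough to check the hypotheses for $l>x_1$.

\subsection{The sum without the floor}

\begin{lemma}\label{nofloor}
Let $N\ge2$ and $Q\ge1$ be integers, let $\eta\in\mathbb R$, and suppose that $F=|\eta|h(N)$ satisfies $Q\le F\le N^{3/2}Q^{-4}$. Then $P(\eta)=\sum_{p\le N}e(\eta h(p))$ satisfies
\[
|P(\eta)|\lesssim NQ^{-1/4}\log^3N .
\]
\end{lemma}

\begin{proof}
The hypothesis implies $Q^2\le N$. Fix $y\le N$ and let $\omega(n)=e(\eta h(n))1_{n\le y}$. By summation by parts it suffices to prove the stated bound for $\sum_p\omega(p)\log p$, uniformly in $y$. This sum differs from $\sum_{n>Q}\Lambda(n)\omega(n)$ by $O(\sqrt N\log N)$. Put
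\[
\beta(l)=\sum_{d\mid l,\ d>Q}\Lambda(d)=\log l-\sum_{d\mid l,\ d\le Q}\Lambda(d).
\]
Then $0\le\beta(l)\le\log l$, and $\beta(l)=0$ for $l\le Q$. M\"obius inversion gives Vaughan's identity in the form
\[
\sum_{n>Q}\Lambda(n)\omega(n)=\sum_{k,l}\boldsymbol\mu(k)\beta(l)\omega(kl).
\]

\noindent\textbf{The terms with $k\le Q$.}
Let $m\le Q^2$. By \eqref{der}, the estimate \eqref{vdC} applies to $\phi(l)=\eta h(ml)$ with $L=N/m$ and $G=F$. So every partial sum of $\sum_l\omega(ml)$ is $O(F^{1/2}+Nm^{-1}F^{-1/2})$. We insert the second formula for $\beta$ and remove the factor $\log l$ by summation by parts. The terms with $k\le Q$ then contribute
\[
\lesssim\log N\sum_{k,d\le Q}\Big(F^{1/2}+\frac N{kdF^{1/2}}\Big)\lesssim\big(N^{3/4}+NQ^{-1/2}\big)\log^3N\lesssim NQ^{-1/4}\log^3N .
\]

\noindent\textbf{The terms with $k>Q$.}
Now both variables exceed $Q$. We treat $k\le l$ and $k>l$ separately, exchanging the names of the variables in the second case. Since $\beta(l)\le\log N$, it suffices to prove
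\begin{equation}\label{bilinear}
\Big|\sum_{Q<k\le\sqrt N}\ \sum_{l\in U_k}a_kb_l\,e(\eta h(kl))\Big|\lesssim NQ^{-1/4}\log N
\end{equation}
for all $|a_k|,|b_l|\le1$ and all intervals $U_k\subseteq(0,N/k]$.

Starting from $K=Q$, cover $(Q,\sqrt N]$ by consecutive blocks $(K,K+R]$ with $K<\sqrt N$ and
\[
R=R(K)=Q+\lceil KQ/F\rceil\le2K .
\]
Let $\Sigma$ be the part of the sum in \eqref{bilinear} coming from one block, and let $L=N/K$. For $k\ne k'$ in the block, the phase $\phi(l)=\eta(h(kl)-h(k'l))$ satisfies
\[
\phi'(l)=\eta\int_{k'}^ku'(sl)\,ds,\qquad\phi''(l)=\eta\int_{k'}^ks\,u''(sl)\,ds\qquad(l>x_1).
\]
By \eqref{der}, the estimate \eqref{vdC} applies on $U_k\cap U_{k'}$ with $G=|k-k'|F/K$. The Cauchy--Schwarz inequality in $l$ now gives
\begin{align*}
|\Sigma|^2&\le L\sum_{k,k'}\Big|\sum_{l\in U_k\cap U_{k'}}e\big(\eta(h(kl)-h(k'l))\big)\Big|\\
&\lesssim L^2R+LR\sum_{j=1}^R\bigg(\Big(\frac{jF}K\Big)^{1/2}+L\Big(\frac K{jF}\Big)^{1/2}\bigg)
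\lesssim L^2R^2\bigg(\frac1R+\Big(\frac{RFK}{N^2}\Big)^{1/2}+\Big(\frac K{RF}\Big)^{1/2}\bigg).
\end{align*}
The choice of $R$ ensures that $R\ge Q$ and $RF/K\ge Q$, and also that
\[
RFK\le2Q(FK+K^2)\le2Q(N^2Q^{-4}+N)\lesssim N^2/Q.
\]
Therefore
\[
|\Sigma|\lesssim LRQ^{-1/4}\le3NQ^{-1/4}\sum_{K<k\le K+R}\frac1k .
\]
Summing over the blocks, all of which lie in $[1,3\sqrt N]$, proves \eqref{bilinear}.
\end{proof}

\subsection{Restoring the floor}

\begin{proof}[Proof of Proposition~\ref{Minor}]
We may assume that $Q$ is an integer and that $N$ is large. Since $c+5\delta<3/2$, we then have $Qh(N)\le N^{3/2}Q^{-4}$. So Lemma~\ref{nofloor} applies whenever $|\xi|\le|\eta|\le Q$.

Write $e(\xi\lfloor t\rfloor)=e(\xi t)\sigma(t)$, where $\sigma(t)=e(-\xi\{t\})$ is $1$-periodic. Let $M=\lfloor Q^{1/12}\rfloor$, and let
\[
\mathcal K_n(t)=\sum_{|m|<n}\Big(1-\frac{|m|}n\Big)e(mt)=\frac1n\Big(\frac{\sin\pi nt}{\sin\pi t}\Big)^2
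\]
be the Fej\'er kernel. We claim that
\[
|\sigma(t)-\sigma*\mathcal K_{M^2}(t)|\lesssim\frac{1+\mathcal K_M(t)}M\qquad\text{for every }t .
\]
If $t$ is within $1/(2M)$ of an integer, this holds because $\mathcal K_M(t)\gtrsim M$. For any other $t$ we have $|\sigma(t)-\sigma(t-s)|\lesssim1/M$ when $|s|\le1/(2M)$. The claim follows, since $\mathcal K_{M^2}(s)\le(2Ms)^{-2}$ has integral at most $1/M$ over $1/(2M)<|s|\le1/2$.

The function $\sigma*\mathcal K_{M^2}$ is a trigonometric polynomial of degree less than $M^2$ whose coefficients are bounded by $1$. Taking $t=h(p)$ and summing over $p\le N$, we obtain
\[
\pi(N)|m_N(\xi)|\lesssim\sum_{|m|<M^2}|P(\xi+m)|+\frac{\pi(N)}M+\frac1M\sum_{0<|m|<M}|P(m)|
\lesssim\frac{\pi(N)}M+M^2NQ^{-1/4}\log^3N .
\]
Chebyshev's bound completes the proof of the proposition, and with it that of Theorem~\ref{MT}.
\end{proof}

\section{Oscillation and vector-valued maximal estimates}\label{Osc}

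For Theorem~\ref{OM} we do compare $A_N$ with a model, following the scheme of \cite[Section~2]{BDDS} and \cite{Das}; the subexponential scales in Step 3 below are those of \cite{ZK}. Proposition~\ref{Minor} leaves so short an arc that the comparison needs only the classical prime number theorem \cite[Theorem~6.9]{MV}: for some $a>0$ and all $x\ge2$,
\begin{equation}\label{PNT}
|\pi(x)-W(x)|\lesssim xe^{-3a\sqrt{\log x}},\qquad\text{where }W(x)=\int_0^x\frac{ds}{\log\max\{s,2\}}.
\end{equation}

We also use that both estimates of Theorem~\ref{OM} hold with $S_N$ in place of $A_N$. For the first see \cite{JKRW} and \cite[Theorem~1.4]{MSS}. The second is the Fefferman--Stein inequality \cite{FS}, transferred by Calder\'on's principle \cite{Cal}. Finally, by the Marcinkiewicz--Zygmund theorem \cite[Theorem~5.5.1]{Graf}, a bounded linear operator on $L^r$ extends to $L^r(X;\ell^2)$ with the same norm.

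Since $W$ is concave, $\psi=h\circ W^{-1}$ is convex and \eqref{convex} applies to it. Define
\[
B_n=\frac1n\int_0^nT^{\lfloor\psi(t)\rfloor}dt,\qquad
D_n=A_{p_n}-B_n=\frac1n\int_0^n\big(T^{\lfloor h(p_{\lceil t\rceil})\rfloor}-T^{\lfloor\psi(t)\rfloor}\big)\,dt .
\]

\begin{lemma}\label{model}
For every $\kappa>0$ and $n\ge1$ we have $\|D_n\|_{L^r\to L^r}\lesssim_\kappa(\log2n)^{-\kappa}$ and $\|D_{n+1}-D_n\|_{L^r\to L^r}\le4/(n+1)$.
\end{lemma}

\begin{proof}
The operators $D_n$ and $(n+1)D_{n+1}-nD_n$ have norm at most $2$ on $L^q$ for every $q\in[1,\infty]$. This gives the second estimate. For the first we may take $n$ large. Put $N=p_n$ and $Q=e^{a\sqrt{\log N}}\le N^\delta$. By interpolation, it suffices to show that the multiplier of $D_n$ is $O(Q^{-1/12}\log^4N)$.

For $0<t\le n$, \eqref{PNT} gives $W^{-1}(t)\le2N$ and $|W(p_{\lceil t\rceil})-t|\lesssim NQ^{-3}$. On $[0,2N]$ we have $W'\ge1/\log 2N$ and $h'\lesssim h(N)/N$. Hence
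\[
|p_{\lceil t\rceil}-W^{-1}(t)|\lesssim NQ^{-2}\qquad\text{and}\qquad\big|\lfloor h(p_{\lceil t\rceil})\rfloor-\lfloor\psi(t)\rfloor\big|\lesssim h(N)Q^{-2}.
\]
So the multiplier of $D_n$ is $O(1/Q)$ for $|\xi|\le Q/h(N)$.

For $Q/h(N)<|\xi|\le1/2$, Proposition~\ref{Minor} bounds $m_N(\xi)$, and it remains to bound the multiplier of $B_n$. Let $\ell=\lceil1/|\xi|\rceil$. Since $h(x)/x^2$ decreases, $\ell\le2h(N)/Q\le h(N\sqrt{2/Q})$. The weights $w_m=w_m(n)$ are nonincreasing, so summation by parts over $m\ge\ell$ gives
\[
\frac1n\Big|\sum_mw_me(m\xi)\Big|\lesssim\frac1n\Big(\sum_{m<\ell}w_m+\ell w_\ell\Big)\le\frac{2\psi^{-1}(\ell)}n\lesssim\frac{h^{-1}(\ell)}n\lesssim Q^{-1/2}\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{OM}]
For $g\ge0$, positivity and \eqref{convex} give
\[
\sup_NA_Ng\le2\sup_{k\ge0}A_{p_{2^k}}g\le2S^*g+2\sum_{k\ge0}|D_{2^k}g|.
\]
The norms of the operators $D_{2^k}$ are summable by Lemma~\ref{model}. The vector-valued estimate thus follows from the Fefferman--Stein and Marcinkiewicz--Zygmund theorems. We turn to oscillations.

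\smallskip
\noindent\textbf{Step 1: Changes of time.}
If $\ell\colon\mathbb N\to\mathbb N$ is nondecreasing, then
\begin{equation}\label{time}
\mathbf O_r(a_{\ell(n)})\le2\,\mathbf O_r(a_n).
\end{equation}
Indeed, given $I_0<\dots<I_J$, let $L_0<\dots<L_s$ be the distinct values of $\ell(I_j)$, and let $L_{s+1}=L_s+1$. An index $j$ with $\ell(I_j)=\ell(I_{j+1})$ contributes nothing. Every other $j$ corresponds to its own $i<s$ with $\ell(I_j)=L_i$, and $\ell$ maps $[I_j,I_{j+1})$ into $[L_i,L_{i+2})$. Treating even and odd $i$ separately gives \eqref{time}.

Since $A_N=A_{p_{\pi(N)}}$ and $\mathbf O_r$ is a seminorm, it now suffices to bound $\mathbf O_r(B_nf)$ and $\mathbf O_r(D_nf)$.

\smallskip
\noindent\textbf{Step 2: The model.}
In the notation of \eqref{convex}, let
\[
\Phi_n(\ell)=\sum_{j\le\ell}\lambda_j(n)=\frac1n\big(\min\{\psi^{-1}(\ell),n\}-\ell w_\ell(n)\big)\in[0,1].
\]
This equals $1$ for $n\le\psi^{-1}(\ell)$. For larger $n$ it is nonincreasing in $n$, because $w_\ell(n)$ is nondecreasing. Hence $\ell_v(n)=\min\{\ell:\Phi_n(\ell)\ge v\}$ is nondecreasing in $n$ for each $v\in(0,1)$, and \eqref{convex} reads $B_n=\int_0^1S_{\ell_v(n)}\,dv$. By Minkowski's inequality and \eqref{time},
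\[
\mathbf O_r(B_nf)\le2\,\mathbf O_r(S_nf)\lesssim\|f\|_r .
\]

\noindent\textbf{Step 3: The error.}
Let $q=\min\{r,2\}$ and fix $0<\tau<1-1/q$. For $k\ge1$ let $V_k(x)$ be the total variation of the sequence that equals $D_nf(x)$ when $(k-1)^\tau\le\log n<k^\tau$ and vanishes for all other $n$. We bound its two boundary jumps by the first estimate of Lemma~\ref{model}, with $\kappa=1/\tau$, and its other increments by the second. This gives
\[
\|V_k\|_r\lesssim\big(k^{-1}+k^\tau-(k-1)^\tau\big)\|f\|_r\lesssim k^{\tau-1}\|f\|_r .
\]
These sequences add up to $(D_nf(x))_n$, and each difference $D_nf(x)-D_{I_j}f(x)$ involves at most two of them. Since $q(1-\tau)>1$, we conclude that
\[
\mathbf O_r(D_nf)\le\Big\|\Big(2\sum_kV_k^2\Big)^{1/2}\Big\|_r\lesssim\Big(\sum_k\|V_k\|_r^q\Big)^{1/q}\lesssim\|f\|_r.\qedhere
\]
\end{proof}

\end{document}
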